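\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\dg}{^\circ}

\title{A short proof that Wetzel's sector covers unit arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Panraksa and
Wichiramala that every plane arc of length $1$ fits in a $30\dg$ sector of
radius $1$, as Wetzel had conjectured. A polygonal arc of length $L$ is
enclosed in two $30\dg$ sectors whose radii add up to at most $2L$. The
estimate needs only the triangle inequality and one use of the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

The worm problem, posed by L. Moser in 1966 (see \cite{Moser}), asks how small
a plane region can be if every arc of length $1$ is to fit in it. It remains
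open, even for convex regions. Its history is surveyed in \cite{Mov}.

Call a set a \emph{cover} if each plane arc of length $1$, simple or not, has a
congruent copy in it. Circular sectors were studied as covers by Wetzel
\cite{Wetzel}, who conjectured that the sector $\Pi$ of angle $30\dg$ and
radius $1$ is one (see \cite{NPL}). Movshovich and Wetzel \cite{MW} verified
this for drapeable arcs, and Wetzel and Wichiramala \cite{WW19} showed that
radius $2/\sqrt3$ suffices for all arcs. Panraksa and Wichiramala \cite{PW}
then proved the conjecture. Their paper also announces an analytic proof by
Movshovich, which we have not seen.

Until recently the area $\pi/12\approx0.2618$ of $\Pi$ was the best upper bound
for the least area of a convex cover. A computer-assisted preprint of Keller
\cite{Keller} now places that area between $0.239$ and $0.2464$. In another,
Panraksa and Wichiramala \cite{PW26} show that half of the circular arc of
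$\Pi$ may be replaced by its chord. That argument takes the proof in \cite{PW}
as an input.

The proof in \cite{PW} invokes a reduction to simple polygonal arcs
\cite{WW10}, places such an arc in two $30\dg$ wedges, and sorts the contact
points into four configurations. Each configuration is unfolded by its own
sequence of reflections, and a further argument handles farthest points that
lie on the tails of the arc. We keep the two wedges and their farthest points,
but replace the unfoldings by a direct estimate. The arc is cut into three
pieces. One lemma treats both end pieces, whatever the configuration, and the
middle piece takes a few lines in each of two cases. No outside result is used.

\section{Preliminaries}

A \emph{wedge} is a closed convex angular region of angle $30\dg$. Its
\emph{sides} are its two boundary rays. If a compact set $K$ lies in a wedge
with apex $V$, and $X$ is a point of $K$ farthest from $V$, then $K$ lies in a
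$30\dg$ sector of radius $|XV|$.

The first lemma supplies the two wedges. It is a form of the \emph{lambda
property} of simple arcs, which is due to Coulton and Movshovich \cite{CM} for
parallel support lines and is extended to other angles in
\cite{AWW,WW19,Wich}. The lemma is essentially contained in \cite{PW} (see also
\cite[Section~4]{PW26}), and so is the idea of proving it by turning two
support lines. We prove it in full after the main theorem.

\begin{lem}\label{lem:wedges}
Let $K$ be a convex polygon with nonempty interior, and order its vertices so
that the polygonal arc $\gamma=P_1P_2\dots P_n$ is as short as possible. Then
there are vertices $B=P_b$ and $E=P_e$ with $b\le e$, cutting $\gamma$ into the
(possibly one-point) pieces
\[
\gamma_1=P_1\dots P_b,\qquad \gamma_2=P_b\dots P_e,\qquad
\gamma_3=P_e\dots P_n,
\]
and two wedges containing $K$, with apexes $U$ and $V$, such that:
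\begin{enumerate}
\item[1)] The wedge at $U$ has one side on a line $\ell$ that meets $\gamma_1$,
and $B$ is on its other side. The wedge at $V$ has one side on a line $m$ that
meets $\gamma_3$, and $E$ is on its other side.
\item[2)] The piece $\gamma_1$ contains a point $X$ of $K$ farthest from $V$,
and $\gamma_3$ contains a point $Y$ of $K$ farthest from $U$.
\item[3)] Either $\ell=m$ and the wedges open in opposite directions along this
line, or $\gamma_2$ meets both $\ell$ and $m$.
\end{enumerate}
\end{lem}

The second lemma estimates an end piece. Its auxiliary point $B'$ is the new
ingredient of the proof.

\begin{lem}\label{lem:end}
Let a wedge with apex $U$ have one side on the line $\ell$ and a point $B$ on
its other side. Suppose that an arc of length $L$ in the wedge meets $\ell$,
passes through a point $X$, and ends at $B$. Then the perpendicular segment
from $B$ to $\ell$ contains a point $B'$ with
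\[
|XB'|+|B'U|\le 2L .
\]
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4,font=\small]
\draw (4.5,0) node[right]{$\ell$} -- (0,0) -- (4.157,2.4);
\draw[dashed] (3.464,2) -- (3.464,0);
\draw[dashed] (1.212,0.7) -- (3.464,0.7);
\draw[very thick] (2.2,0) -- (2,0.7) -- (3.464,2);
\foreach \p in {(0,0),(2.2,0),(2,0.7),(3.464,2),(3.464,0.7),(1.212,0.7)}
  \fill \p circle (1.2pt);
\node[below] at (0,0) {$U$};
\node[below] at (2.2,0) {$A$};
\node[below right] at (2.08,0.7) {$X=M$};
\node[above left] at (3.464,2) {$B$};
\node[right] at (3.464,0.7) {$B'$};
\node[above left] at (1.212,0.7) {$N$};
\end{tikzpicture}
\caption{Lemma~\ref{lem:end} when $X$ comes after $A$.}
\label{fig:end}
\end{figure}

\begin{proof}
Measure heights from $\ell$. Let $A$ be a point of the arc on $\ell$, let $M$
be whichever of $A$ and $X$ comes later on the arc, and let $z\ge0$ be the
height of $M$. Then
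\[
|AX|+|MB|\le L \qquad\text{and}\qquad |XM|+2z\le 2|AX| .
\]
The second inequality holds because $z=0$ if $M=A$, while $z\le|AX|$ if $M=X$.

Let $B'$ be the point of the perpendicular segment at height $z$, or let $B'=B$
if $M$ is higher than $B$. Either way $|MB'|^2+|B'B|^2=|MB|^2$, so the
Cauchy--Schwarz inequality gives
\[
|MB'|+\sqrt3\,|B'B|\le 2|MB| .
\]
Let $N$ be the point of the segment $UB$ at the height of $B'$
(Figure~\ref{fig:end}). Since the wedge has angle $30\dg$, we have
$|B'N|=\sqrt3\,|B'B|$ and $|NU|\le 2z$. Therefore
\begin{align*}
|XB'|+|B'U| &\le |XM|+|MB'|+|B'N|+|NU|\\
&\le |XM|+2z+2|MB| \;\le\; 2|AX|+2|MB| \;\le\; 2L. \qedhere
\end{align*}
\end{proof}

\section{The main result}

\begin{thm}[Panraksa and Wichiramala]\label{thm:main}
Every plane arc of length $1$ lies in a circular sector of angle $30\dg$ and
radius $1$.
\end{thm}

\begin{proof}
We first show that the convex hull $K$ of any finite subset of a unit arc lies
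in such a sector. This is clear if $K$ is a point or a segment. Otherwise apply
Lemma~\ref{lem:wedges}, and let $L_i$ be the length of $\gamma_i$. The unit arc
visits every vertex of $K$, so $L_1+L_2+L_3\le1$.

Apply Lemma~\ref{lem:end} to $\gamma_1$ in the wedge at $U$, and to $\gamma_3$,
traversed backwards, in the wedge at $V$. We obtain a point $B'$ on the
perpendicular segment from $B$ to $\ell$, and a point $E'$ on the perpendicular
segment from $E$ to $m$, with
\begin{equation}\label{eq:ends}
|XB'|+|B'U|\le 2L_1, \qquad |YE'|+|E'V|\le 2L_3 .
\end{equation}
We claim that
\begin{equation}\label{eq:middle}
|B'V|+|E'U|\le |B'U|+|E'V|+2L_2 .
\end{equation}
There are two cases, given by part 3) of Lemma~\ref{lem:wedges} and shown in
Figure~\ref{fig:cases}. The first corresponds to Case~1 of \cite{PW}, and the
second to its Cases 2--4.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,font=\small]
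\begin{scope}
\draw (2.771,1.6) -- (0,0) -- (6,0) -- (3.229,1.6);
\draw[very thick] (1.3,0) -- (1.1,0.4) -- (1.732,1) -- (3.922,1.2)
  -- (4.7,0.5) -- (4.5,0);
\draw[dashed] (1.732,1) -- (1.732,0);
\draw[dashed] (3.922,1.2) -- (3.922,0);
\foreach \p in {(0,0),(6,0),(1.1,0.4),(1.732,1),(3.922,1.2),(4.7,0.5),
  (1.732,0.4),(3.922,0.5)} \fill \p circle (1.6pt);
\node[below] at (0,0) {$U$};
\node[below] at (6,0) {$V$};
\node[below] at (3,0) {$\ell=m$};
\node at (0.86,0.22) {$X$};
\node at (4.95,0.27) {$Y$};
\node[above left] at (1.732,1) {$B$};
\node[above right] at (3.922,1.2) {$E$};
\node[right] at (1.732,0.4) {$B'$};
\node[left] at (3.922,0.5) {$E'$};
\node at (3,-0.95) {(a)};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw (5.6,0) node[right]{$\ell$} -- (0,0) -- (2.771,1.6);
\draw (0.4,1.2) node[left]{$m$} -- (5.978,1.2) -- (3.207,-0.4);
\draw[very thick] (1.3,0) -- (2.078,1.2) -- (3.9,0) -- (4.678,1.2);
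\draw[dashed] (2.078,1.2) -- (2.078,0);
\draw[dashed] (3.9,0) -- (3.9,1.2);
\foreach \p in {(0,0),(5.978,1.2),(1.3,0),(2.078,1.2),(3.9,0),(4.678,1.2),
  (2.078,0),(3.9,1.2)} \fill \p circle (1.6pt);
\node[below] at (0,0) {$U$};
\node[above] at (5.978,1.2) {$V$};
\node[below] at (1.3,0) {$X$};
\node[above] at (4.678,1.2) {$Y$};
\node[above] at (1.7,1.2) {$B=D$};
\node[below] at (4.3,0) {$C=E$};
\node[below] at (2.078,0) {$B'$};
\node[above] at (3.9,1.2) {$E'$};
\node at (3,-0.95) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) An instance of Case 1. (b) An instance of Case 2.}
\label{fig:cases}
\end{figure}

\medskip\noindent
\emph{Case 1. The lines $\ell$ and $m$ coincide and the wedges open in opposite
directions.} Take this line as the $x$-axis, with $K$ above it and the wedge at
$U$ opening to the right. Let $u,v,p,q$ be the $x$-coordinates of $U,V,B,E$,
and let $h$ be the height of $B$. The point $B$ is on the slanted side of the
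wedge at $U$ and belongs to the wedge at $V$, so $p-u=\sqrt3\,h\le v-p$. Hence
the point $(2p-u,0)$ is at distance $u+v-2p\ge0$ from $V$. It is as far from
$B'$ as $U$ is, which gives
\[
|B'V|\le |B'U|+(u+v-2p).
\]
Symmetrically,
\[
|E'U|\le |E'V|+(2q-u-v).
\]
Since $q-p\le|BE|\le L_2$, adding these inequalities gives \eqref{eq:middle}.

\medskip\noindent
\emph{Case 2. The piece $\gamma_2$ meets $\ell$ at a point $C$ and $m$ at a
point $D$.} Put $B^*=2B'-B$ and $E^*=2E'-E$. The point $B^*$ is on the segment
joining $B$ to its mirror image in $\ell$, so $|B^*C|\le|BC|$. Likewise
$|DE^*|\le|DE|$. As $\gamma_2$ runs from $B$ to $E$,
\[
|B^*E|\le |BC|+|CE|\le L_2, \qquad |BE^*|\le |BD|+|DE|\le L_2 .
\]
Now $2(E'-B')=(E-B^*)+(E^*-B)$, so $|B'E'|\le L_2$. Thus $|B'V|\le L_2+|E'V|$
and $|E'U|\le L_2+|B'U|$, and \eqref{eq:middle} follows.

\medskip
Combining \eqref{eq:middle} with \eqref{eq:ends}, we get
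\[
|XV|+|YU|\le |XB'|+|B'V|+|YE'|+|E'U|\le 2(L_1+L_2+L_3)\le 2 .
\]
So $|XV|\le1$ or $|YU|\le1$, and $K$ lies in a copy of $\Pi$ with apex $V$ or
$U$.

Finally, parametrize the unit arc by arc length as
$\Gamma\colon[0,1]\to\mathbb R^2$. For each $j\ge1$, some copy $\Pi_j$ of $\Pi$
contains the points $\Gamma(i/j)$, $0\le i\le j$, and so comes within $1/j$ of
every point of $\Gamma$. The apexes of these sectors are within distance $1$ of
$\Gamma(0)$. Along a subsequence the apexes and the directions of the bisectors
converge, and the limiting closed sector contains $\Gamma$.
\end{proof}

It remains to construct the wedges. We begin with the standard uncrossing
argument for travelling salesman paths (see, for example, \cite{DDR}).

\begin{proof}[Proof of Lemma~\ref{lem:wedges}]
For $1\le k<n$, the vertex $P_{k+1}$ is adjacent on the boundary of $K$ to one
of $P_1,\dots,P_k$. Otherwise its two neighbours both come later, and they lie
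on opposite sides of the diagonal $P_kP_{k+1}$. Some later segment $P_jP_{j+1}$
then crosses this diagonal, so that
$|P_kP_j|+|P_{k+1}P_{j+1}|<|P_kP_{k+1}|+|P_jP_{j+1}|$. Reversing
$P_{k+1}\dots P_j$ would shorten $\gamma$, a contradiction. Thus
$P_1,\dots,P_k$ always form a block of consecutive vertices of $K$.

Lay two support lines along the same edge at $P_1$. We roll them around $K$ in
opposite senses, in $n$ steps. In step $k$ one line turns about $P_k$, from one
edge at $P_k$ to the other, while the second line rests. After step $k<n$ the
lines contain the two edges that leave the block $P_1,\dots,P_k$. One of these
edges ends at $P_{k+1}$, and its line is the one to turn next. (In the first
and last steps either line may be chosen.) During step $k$, the resting line
contains a vertex of index at most $k$ and a vertex of index at least $k$.

The outer normals swept out so far form an arc $I$ of the circle of directions,
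whose ends are the current outer normals of the two lines. Step $k$ adds the
outer normals of $K$ at $P_k$, so $I$ grows continuously from a point to the
whole circle. Let $I_U\subset I_V$ be this arc at the moments when it measures
$150\dg$ and $210\dg$, and let these moments belong to steps $b$ and $e$. Then
$b\le e$. At each of the two moments the lines bound a wedge containing $K$.
Call the apexes $U$ and $V$, and the resting lines $\ell$ and $m$,
respectively. The turning lines pass through $P_b$ and $P_e$, so 1) holds.

Let $X$ be a point of $K$ farthest from $V$. Since $K$ lies in the disk about
$V$ of radius $|XV|$, the direction from $V$ to $X$ is an outer normal of $K$
at $X$ and at no other point. This direction points into the wedge at $V$, so
it lies in the $210\dg$ arc $I_V$, at least $90\dg$ from both ends. As $I_U$ is
only $60\dg$ shorter than $I_V$, the direction lies in $I_U$. Hence $X=P_k$ for
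some $k\le b$. In the same way, if $Y$ is a point of $K$ farthest from $U$, the
direction from $U$ to $Y$ lies in the $210\dg$ arc complementary to $I_U$, at
least $90\dg$ from both ends. It is therefore outside $I_V$, and $Y=P_k$ for
some $k\ge e$. This proves 2).

Suppose that the same line turns in all of the steps $b,\dots,e$. Then the
other line does not move, so $\ell=m$. At the two moments the normal of the
turning line is $150\dg$ and $210\dg$ from the fixed normal, measured in the
same sense, so the wedges open in opposite directions. Suppose instead that
each line turns in at least one of these steps. Then the line resting on $\ell$
in step $b$ makes its next turn about a vertex of $\gamma_2$, and this vertex
lies on $\ell$. Likewise the line resting on $m$ in step $e$ made its previous
turn about a vertex of $\gamma_2$, and this vertex lies on $m$. This proves 3).
\end{proof}

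\begin{rem}
The same proof works for wedges of any angle $0<\theta\le30\dg$. In
Lemma~\ref{lem:wedges}, stop when $I$ measures $180\dg-\theta$ and
$180\dg+\theta$; these differ by less than $90\dg$. In Lemma~\ref{lem:end},
replace the factor $2$ by $\csc\theta$. There and in Case~1, replace $\sqrt3$
by $\cot\theta$. The result is
\[
|XV|+|YU|\le (L_1+L_3)\csc\theta+2L_2\le\csc\theta .
\]
So the sector of angle $\theta$ and radius $\frac12\csc\theta$ is a cover. This
radius is $\cos\theta$ times the radius $\csc2\theta$ obtained in \cite{WW19}.
\end{rem}

\end{document}
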